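\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}

\title{Identifiability of spatial disaggregation for\\ log-Gaussian Cox processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article shows that the joint distribution of event counts over fixed
regions determines the intensity surface inside those regions. We assume a
log-Gaussian Cox model whose mean is an arbitrary continuous function on each
region, and whose covariance is an arbitrary continuous, strictly decreasing
function of an unknown elliptical distance. For every partition of $\R^d$,
$d\ge2$, into regions of bounded diameter, the mean, the covariance and the
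anisotropy are all identified. No covariates are needed. Versions for bounded
windows are also established; on a square, the counts in the four quadrants
determine the whole mean surface. The method is a large deviation principle
for counts weighted by factorial powers of high order. For regular grids we
prove that the minimax risk with $n$ replications decreases as a power of
$\log n$, up to the value of the exponent, and that no polynomial rate is
possible even if the covariance is known.

\emph{Key Words:} change of support; ecological inference; factorial moments;
large deviations; Palm distribution

\emph{MSC classification: 62M30, 60G55}
\end{abstract}

\section{Introduction}

Spatial event data are frequently released only as totals over administrative
regions. Inference about smaller scales from such totals is known as
disaggregation. It is a case of the change of support problem (see
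e.g.~Gotway and Young, 2002), and it is exposed to ecological bias (Wakefield
and Shaddick, 2006). A standard approach is to treat the totals as counts of a
log-Gaussian Cox process (M\o ller et al., 1998) defined on continuous space.

Most of the literature on this model deals with computation (Li et al., 2012;
Diggle et al., 2013; Taylor et al., 2018; Johnson et al., 2019; Wilson and
Wakefield, 2020). Variation within regions is supplied by covariates or by a
prior, as it also is in recent work on small area estimation (Wu et al.,
2026). Arambepola et al.~(2022) point out that it is unclear when fine-scale
inference can succeed, and they study the matter by simulation. The underlying
question is whether the counts identify the fine-scale model at all. To our
knowledge it has remained unanswered. There are reasons to expect a negative
answer. Poisson counts, and block averages of a Gaussian field with known
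covariance, depend on the mean surface through just one number per region. For
replicated log-Gaussian Cox processes, Gervini (2025) uses the first two
factorial moments of bin counts to estimate a binned form of the covariance,
which approximates the true covariance when the bins are small.

In this paper we keep the regions fixed and let the order of the factorial
moments grow. We show that the answer is positive, with the mean surface and
the covariance both unknown and nonparametric. A factorial moment of high
order selects realizations with one tall peak. The counts in other regions
reveal the distances from that peak to those regions, and the frequency of
such a peak reveals the mean at its location. The one-peak description of a
large exponential integral is due to Liu and Xu (2014), for smooth fields with
a mean that is constant or has a unique maximum. We need instead the
exponential rate at every location, without smoothness. Random fluctuations
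have also been used to improve resolution in optics (Dertinger et al., 2009;
Idier et al., 2018).

The paper is organized as follows: we set up the model (Section
\ref{sec:back}), state the identification results (Section \ref{sec:id}),
study stability and rates of estimation (Section \ref{sec:rates}), and give
examples (Section \ref{sec:ex}). All proofs are in the Supplementary Material
that follows the references.

\section{Background on aggregated Cox processes\label{sec:back}}

A \emph{cell} is a nonempty compact subset of $\R^d$ that is the closure of
its interior. Let $A_1,A_2,\ldots$ be a finite or countable family of cells
whose pairwise intersections have volume zero, and let $W$ be their union. We
write $|A|$ for the volume of $A$. Let $G$ be a measurable, zero-mean Gaussian
field on $\R^d$ with
\[
\operatorname{cov}\{G(x),G(y)\}=\varphi(|M(x-y)|),
\]
where $M$ is a symmetric positive definite matrix with determinant one. Given
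$G$, the counts $Y_j$ are independent Poisson variables with means
\[
\Lambda_j=\int_{A_j}\exp\{\mu(x)+G(x)\}\,dx .
\]
Only the $Y_j$s are observable. We make the following assumptions:

\begin{description}
\item[A1] On each cell, $\mu$ is a continuous function. The functions on
different cells need not agree on common boundaries.

\item[A2] $\varphi$ is continuous, nonnegative and strictly decreasing on
$[0,\diam W]$, or on $[0,\infty)$ if $W$ is unbounded.
\end{description}

Assumption A2 holds for the Mat\'ern, powered exponential and Cauchy families
and their mixtures. The paths of $G$ need not be continuous. The matrix $M$ is
unknown in Theorem \ref{thm:plane}, and elsewhere we take $M=I$. A quantity is
\emph{identified} if it has the same value for any two parameters that satisfy
A1 and A2 and give the same joint law of the counts.

Let $(y)_m=y(y-1)\cdots(y-m+1)$ and let $e_i$ be the $i$th unit vector. For
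any function $F\ge0$ of a finite vector of counts $Y$, the Poisson
distribution satisfies
$E\{(Y_i)_mF(Y-me_i)\mid G\}=\Lambda_i^mE\{F(Y)\mid G\}$. Write $\Lambda_i^m$
as an $m$-fold integral, and recall that exponential tilting of a Gaussian
field shifts its mean. This gives
\begin{equation}
E\{(Y_i)_mF(Y-me_i)\}=\int_{A_i^m}\exp\Big\{\sum_k\mu(x_k)
+\frac12\sum_{k,l}\varphi(|x_k-x_l|)\Big\}E_{\mathbf x}\{F(Y)\}\,d\mathbf x,
\label{eq:palm}
\end{equation}
where $E_{\mathbf x}$ refers to the model with mean
$\mu+\sum_k\varphi(|\cdot-x_k|)$. This is an integrated form of the Palm
identity of Coeurjolly et al.~(2017). For $m=1$ and $F=1$ it reduces to
\begin{equation}
E(Y_i)=e^{\varphi(0)/2}\int_{A_i}e^{\mu(x)}\,dx. \label{eq:mean}
\end{equation}

\section{Identification from factorial moments\label{sec:id}}

Consider first a finite number $J$ of cells, and fix one of them, $A_i$. For a
vector of counts $y$, let $\xi_m(y)$ be the vector with elements
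$m^{-1}\log(1+y_j)$. Define a probability measure on $\R^J$ by
\[
Q_m(U)=\frac{E[(Y_i)_m\,1\{\xi_m(Y-me_i)\in U\}]}{E\{(Y_i)_m\}}.
\]
It depends only on the law of the counts. Let $\delta_j(x)=\dist(x,A_j)$, let
$D(x)$ be the vector with elements $D_j(x)=\varphi\{\delta_j(x)\}$, and let
$\bar\mu=\max_{A_i}\mu$. We denote by $U(a,\eps)$ the closed sup-norm ball in
$\R^J$ with center $a$ and radius $\eps$.

\begin{theorem}\label{thm:ldp}
Under assumptions A1 and A2, for every $a\in\R^J$ we have
\[
\lim_{\eps\downarrow0}\limsup_{m\to\infty}\frac1m\log Q_m\{U(a,\eps)\}
=\max\{\mu(x)-\bar\mu:\ x\in A_i,\ D(x)=a\},
\]
and the same holds with $\liminf$ in place of $\limsup$. The maximum of the
empty set is $-\infty$.
\end{theorem}

Heuristically, the double sum in (\ref{eq:palm}) is of order $m^2$ and pulls
the $m$ points into a single cluster. By stationarity it has no preference
about the location $x$ of that cluster. The single sum, of order $m$, then
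gives location $x$ the weight $e^{m\mu(x)}$. Meanwhile the log-intensity is
raised by about $m\varphi(|\cdot-x|)$, so that $\log Y_j\approx mD_j(x)$.

If $\varphi$ is known, $D(x)$ gives the distances from $x$ to the cells, and
Theorem \ref{thm:ldp} gives $\mu$ wherever these distances determine $x$. If
$\varphi$ is unknown, the distances are only seen on an unknown monotone
scale. The next theorem shows that the geometry of the cells determines this
scale too.

\begin{theorem}\label{thm:plane}
Let $d\ge2$, and suppose that the cells cover $\R^d$ and have uniformly
bounded diameters. Under assumptions A1 and A2, the parameters $\mu$,
$\varphi$ and $M$ are identified. Hence the law of the counts determines the
law of the point process.
\end{theorem}

There is no condition on the shapes of the cells, or on their size relative to
the range of dependence. For finitely many cells some condition is necessary,
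as Section \ref{sec:ex} shows. We call $\ell>0$ a \emph{gap} if $\ell$ is the
distance between two cells and is attained by a segment contained in $W$.
Consider these conditions:

\begin{description}
\item[B1] There are gaps $\ell_1,\ell_2,\ell$ such that
$\max(\ell_1,\ell_2)<\ell\le\ell_1+\ell_2$ and $(\ell-\ell_1)/(\ell-\ell_2)$
is irrational.

\item[B2] For every $x\in W$ and every hyperplane, some cell $A_j$ with
$\delta_j(x)\le\ell$ lies strictly on one side of the hyperplane.
\end{description}

For a planar map with connected regions, B2 says that no straight line meets
all the regions within distance $\ell$ of a point.

\begin{theorem}\label{thm:window}
Let $d\ge1$, suppose that there are finitely many cells and that $W$ is
connected, and let $R=\max_j\max_{x\in W}\delta_j(x)$. Under assumptions A1
and A2, we have:
\begin{enumerate}
\item If B1 and B2 hold, then $\mu$ is identified on $W$ and $\varphi$ is
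identified on $[0,R]$.
\item If $\varphi$ is known and B2 holds with $\ell=\infty$, then $\mu$ is
identified on $W$.
\end{enumerate}
\end{theorem}

Within the class of covariances that are analytic on $(0,\infty)$, which
includes the three families named above, part 1 identifies $\varphi$ at all
distances.

\section{Stability and rates of estimation\label{sec:rates}}

Let $W=[0,K]^2$, for an integer $K\ge2$, be divided into unit squares. Fix
$0<\alpha\le1$ and $L\ge1$. Let $\Theta$ be the set of pairs
$\theta=(\mu,\varphi)$ that satisfy A1 and A2, with $|\mu|\le L$,
$\varphi(0)\le L$, $|\mu(x)-\mu(y)|\le L|x-y|^\alpha$ within each cell, and
\begin{equation}
(t^2-s^2)/L\le\varphi(s)-\varphi(t)\le L(t-s)^\alpha
\quad\text{for }0\le s<t\le K\sqrt2. \label{eq:class}
\end{equation}
If $L$ is large enough, these conditions admit $\varphi(s)=e^{-s^2}$, or any
given Mat\'ern covariance with smoothness at least $\alpha/2$. Let $P_\theta$
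be the law of the counts, and define
\[
\Delta(\theta,\tilde\theta)=\sup_W|\mu-\tilde\mu|
+\sup_{[0,(K-1)\sqrt2]}|\varphi-\tilde\varphi|.
\]
Below, $\TV$ is the total variation distance, and $c$ and $C$ are positive
constants that depend only on $K$, $L$ and $\alpha$.

\begin{theorem}\label{thm:stab}
If $\theta,\tilde\theta\in\Theta$ and
$\TV(P_\theta,P_{\tilde\theta})\le\tau$ with $0<\tau\le1$, then
\[
\Delta(\theta,\tilde\theta)\le C\{\log(2/\tau)\}^{-\alpha^2/20}.
\]
\end{theorem}

In particular $P_\theta=P_{\tilde\theta}$ implies
$\Delta(\theta,\tilde\theta)=0$. For $K=2$, this means that the joint law of
four counts determines $\mu$ on the whole square.

Now suppose that we observe $n$ independent replications of the counts, with
empirical distribution $\hat P_n$. Take a countable subset of $\Theta$ whose
laws are dense in total variation among the $P_\theta$s. Let $\hat\theta_n$ be
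its first element for which $\TV(P_\theta,\hat P_n)$ is within $1/n$ of the
infimum.

\begin{theorem}\label{thm:rates}
For all sufficiently large $n$, we have:
\begin{enumerate}
\item $\sup_{\theta\in\Theta}E_\theta\Delta(\hat\theta_n,\theta)
\le C(\log n)^{-\alpha^2/20}$.
\item If $\varphi(s)=e^{-s^2}$ satisfies (\ref{eq:class}) and is known, every
estimator $\hat\mu$ has maximum risk
$\sup_\mu E\sup_W|\hat\mu-\mu|\ge c(\log n)^{-\alpha}$, where $\mu$ ranges
over the means allowed in $\Theta$.
\item For any known $\varphi$ allowed in $\Theta$, the same maximum risk is at
least $\exp(-C\sqrt{\log n})$.
\end{enumerate}
\end{theorem}

Thus, for large $L$, the minimax risk over $\Theta$ lies between two powers of
$\log n$. We do not determine the exact exponent. If the replications form a
stationary ergodic time series, then $\TV(\hat P_n,P_\theta)\to0$ almost
surely by the ergodic theorem and Scheff\'e's lemma, so $\hat\theta_n$ remains
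consistent.

\section{Examples\label{sec:ex}}

\subsection{Ecological regression with arbitrary regional effects}

Let $\mu(x)=\log p(x)+\gamma_j+\beta^Tz(x)$ for $x\in A_j$. Here $p>0$ is a
known population density and $z$ is a vector of known covariates, both
continuous on each cell. The $\gamma_j$s are unrestricted, so they absorb any
confounding at the regional level. By (\ref{eq:mean}), every value of $\beta$
is then compatible with any given set of positive expected counts.
Nevertheless, in the settings of Theorems \ref{thm:plane}--\ref{thm:stab},
$\beta$ is identified unless some nonzero linear combination of the covariates
is constant on every cell. That exception would remain if the exact locations
of the events were observed.

\subsection{Models that are not identified}

If $\varphi$ is constant, then $G$ is a single random intercept, and the law
of the counts depends on $\mu$ only through the integrals $\int_{A_j}e^\mu$.
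Spatial variation of the random effect is therefore essential.

If the cells are concentric annuli, rotating $\mu$ about their center does not
change the law of the counts. So B2 cannot simply be dropped.

Finally, let $T$ be a volume-preserving homeomorphism that maps each cell onto
itself. The pairs $(\mu,G)$ and $(\mu\circ T,G\circ T)$ give the same
$\Lambda_j$s. Hence no result of this kind can hold for unrestricted
nonstationary covariances.

\section{Discussion}

We have shown that aggregation does not destroy identifiability in the
standard log-Gaussian Cox model. The results concern the persistent surface
$\mu$ and the law of $G$, which are learned from replications. They do not say
that a single realization of $G$ can be recovered. Our reconstruction relies
on very large counts, and hence on the Gaussian tails of the model. Theorem
\ref{thm:rates} shows that slow convergence is unavoidable without stronger
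restrictions on $\mu$.

Several problems remain. We have not treated oscillating covariances, or
distances beyond $R$ in a bounded window when $\varphi$ is not analytic. For
equal bins on the line, our argument gives $\mu$ when $\varphi$ is known, but
it does not separate the two when both are unknown. It would also be useful to
find the exact minimax exponent.

\section{References}

\begin{description}
\item Arambepola, R., Lucas, T.C.D., Nandi, A.K., Gething, P.W., and Cameron,
E. (2022). A simulation study of disaggregation regression for spatial disease
mapping. \emph{Statistics in Medicine} \textbf{41} 1--16.

\item Coeurjolly, J.-F., M\o ller, J., and Waagepetersen, R. (2017). Palm
distributions for log Gaussian Cox processes. \emph{Scandinavian Journal of
Statistics} \textbf{44} 192--203.

\item Dertinger, T., Colyer, R., Iyer, G., Weiss, S., and Enderlein, J.
(2009). Fast, background-free, 3D super-resolution optical fluctuation imaging
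(SOFI). \emph{Proceedings of the National Academy of Sciences} \textbf{106}
22287--22292.

\item Diggle, P.J., Moraga, P., Rowlingson, B., and Taylor, B.M. (2013).
Spatial and spatio-temporal log-Gaussian Cox processes: extending the
geostatistical paradigm. \emph{Statistical Science} \textbf{28} 542--563.

\item Fine, N.J., and Wilf, H.S. (1965). Uniqueness theorems for periodic
functions. \emph{Proceedings of the American Mathematical Society}
\textbf{16} 109--114.

\item Gervini, D. (2025). Autocorrelation functions for point-process time
series. arXiv:2504.08070.

\item Gotway, C.A., and Young, L.J. (2002). Combining incompatible spatial
data. \emph{Journal of the American Statistical Association} \textbf{97}
632--648.

\item Hyers, D.H. (1941). On the stability of the linear functional equation.
\emph{Proceedings of the National Academy of Sciences} \textbf{27} 222--224.

\item Idier, J., et al. (2018). On the super-resolution capacity of imagers
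using unknown speckle illuminations. \emph{IEEE Transactions on Computational
Imaging} \textbf{4} 87--98.

\item Johnson, O., Diggle, P., and Giorgi, E. (2019). A spatially discrete
approximation to log-Gaussian Cox processes for modelling aggregated disease
count data. \emph{Statistics in Medicine} \textbf{38} 4871--4887.

\item Li, Y., Brown, P., Gesink, D.C., and Rue, H. (2012). Log Gaussian Cox
processes and spatially aggregated disease incidence data. \emph{Statistical
Methods in Medical Research} \textbf{21} 479--507.

\item Liu, J., and Xu, G. (2014). On the conditional distributions and the
efficient simulations of exponential integrals of Gaussian random fields.
\emph{Annals of Applied Probability} \textbf{24} 1691--1738.

\item Mandache, N. (2001). Exponential instability in an inverse problem for
the Schr\"odinger equation. \emph{Inverse Problems} \textbf{17} 1435--1444.

\item M\o ller, J., Syversveen, A.R., and Waagepetersen, R.P. (1998). Log
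Gaussian Cox processes. \emph{Scandinavian Journal of Statistics} \textbf{25}
451--482.

\item Taylor, B.M., Andrade-Pacheco, R., and Sturrock, H.J.W. (2018).
Continuous inference for aggregated point process data. \emph{Journal of the
Royal Statistical Society Series A} \textbf{181} 1125--1150.

\item Wakefield, J., and Shaddick, G. (2006). Health-exposure modeling and the
ecological fallacy. \emph{Biostatistics} \textbf{7} 438--455.

\item Wilson, K., and Wakefield, J. (2020). Pointless spatial modeling.
\emph{Biostatistics} \textbf{21} e17--e32.

\item Wu, Y., Lindgren, F., and Hanson, H.A. (2026). Areal disaggregation: a
small area estimation perspective. arXiv:2603.04246.
\end{description}

\appendix
\section{Supplementary Material}

\subsection{Proof of Theorem \ref{thm:ldp}}

We prove a quantitative version, which is also needed for Theorem
\ref{thm:stab}. Write $A=A_i$, and let $L\ge1$ be a bound for $|\mu|$ and
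$\varphi(0)$. Let $\|\cdot\|$ be the $L^2$ norm of a random variable, so that
$\|G(x)-G(y)\|^2=2\{\varphi(0)-\varphi(|x-y|)\}$. Let $B(x,r)$ denote a closed
Euclidean ball, and $v_\rho$ the volume of a ball of radius $\rho$.

Given $0<\eps<1$, we choose four positive numbers:
\begin{itemize}
\item $r\le\min(1,\diam W)$ such that $\mu$ on $A$, and $\varphi$ on
$[0,\diam W]$, vary by at most $\eps$ over distances at most $r$;
\item $\rho\le r/2$ such that $A_j\cap B(x,r)$ contains a ball of radius
$2\rho$, for all $j$ and all $x\in A_j$;
\item $\eta$ given by $\eta^2=\eps^2\{\varphi(0)-\varphi(\rho)\}/(50L^2)$, so
that $\eta^2\le\eps^2/(50L)$;
\item $b\le1$ such that $|\{y\in A:\|G(y)-G(x)\|\le\eta\}|\ge b$ for all
$x\in A$.
\end{itemize}
The numbers $\rho$ and $b$ exist because each cell is compact and is the
closure of its interior. Define
\[
\mu^*(a)=\max\{\mu(x):x\in A,\ D(x)\in U(a,12\eps)\}.
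\]

\begin{lemma}\label{lem:main}
There is a constant $C_0$, depending only on $L$ and the cells, such that if
$m\ge2$ and
\begin{equation}
m\eta^2\ge C_0\log\{m/(b\rho)\}, \label{eq:m}
\end{equation}
then, for all $x\in A$ and $a\in\R^J$,
\begin{align}
Q_m[U\{D(x),6\eps\}]&\ge\exp[m\{\mu(x)-\bar\mu-2\eps\}], \label{eq:low}\\
Q_m\{U(a,6\eps)\}&\le\exp[m\{\mu^*(a)-\bar\mu+4\eps\}]+e^{-m^2\eta^2/2}.
\label{eq:up}
\end{align}
\end{lemma}

\noindent\emph{Proof.} We take $C_0$ large enough for the finitely many uses
of (\ref{eq:m}) below. Note that (\ref{eq:m}) also holds with $\eps$ in place
of $\eta^2$. For $\mathbf x\in A^m$ put
\[
\bar G=\frac1m\sum_kG(x_k),\qquad
V=\frac1m\sum_k\|G(x_k)-\bar G\|^2,\qquad S=\sum_k\mu(x_k).
\]
Then $\sum_{k,l}\varphi(|x_k-x_l|)=m^2\{\varphi(0)-V\}$. Let
$Z=\int_{A^m}e^{-m^2V/2}d\mathbf x$, and let $\Pi$ be the probability on $A^m$
with density $e^{-m^2V/2}/Z$. By (\ref{eq:palm}),
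\begin{equation}
Q_m(U)=\frac{\int e^S P_{\mathbf x}\{\xi_m(Y)\in U\}\,d\Pi}{\int e^S\,d\Pi}.
\label{eq:ratio}
\end{equation}
Under $P_{\mathbf x}$ the mean of the log-intensity is $\mu+mh$, where
$h(y)=m^{-1}\sum_k\varphi(|y-x_k|)=\operatorname{cov}\{G(y),\bar G\}$.

\emph{Step 1: $V$ is small under $\Pi$.} If $\|G(x_k)-G(x)\|\le\eta$ for some
$x$ and all $k$, then $V\le\eta^2$. Hence $Z\ge b^me^{-m^2\eta^2/2}$, and by
(\ref{eq:m}),
\begin{equation}
\Pi(V>4\eta^2)\le(|A|/b)^me^{-3m^2\eta^2/2}\le e^{-m^2\eta^2}.
\label{eq:V}
\end{equation}

\emph{Step 2: the cluster can be anywhere.} Let $\bar G_k$ and $V_k$ be
defined like $\bar G$ and $V$, from the $m-1$ points other than $x_k$. Then
\[
m^2V=m(m-1)V_k+(m-1)\|G(x_k)-\bar G_k\|^2 .
\]
So $V\le4\eta^2$ implies $V_k\le9\eta^2$. Also, given the other points, $x_k$
has density proportional to $\exp\{-(m-1)\|G(y)-\bar G_k\|^2/2\}$ on $A$.

If $V_k\le9\eta^2$, some $l\ne k$ has $\|G(x_l)-\bar G_k\|\le3\eta$, so the
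set of $y\in A$ with $\|G(y)-\bar G_k\|\le4\eta$ has volume at least $b$. The
conditional probability that $\|G(x_k)-\bar G_k\|>5\eta$ is then at most
\[
(|A|/b)e^{-9(m-1)\eta^2/2}\le(|A|/b)e^{-2m\eta^2}.
\]
Now $\|G(x_k)-\bar G\|\le\|G(x_k)-\bar G_k\|$. By a union bound, (\ref{eq:m})
and (\ref{eq:V}), with $\Pi$-probability at least $1/2$ we have
$\|G(x_k)-\bar G\|\le5\eta$ for all $k$. On this event $|x_k-x_1|\le\rho$ for
all $k$, because $100\eta^2\le2\{\varphi(0)-\varphi(\rho)\}$ and $\varphi$ is
strictly decreasing.

Let $\zeta$ be the integral of $e^{-m^2V/2}$ over
$x_2,\ldots,x_m\in B(x_1,\rho)$. By stationarity, $\zeta$ does not depend on
$x_1\in\R^d$. We have just shown that $Z/2\le|A|\zeta$. If $B\subseteq A$ is a
ball of radius $2\rho$, restricting $x_1$ to the concentric ball of radius
$\rho$ gives $Z\,\Pi(B^m)\ge v_\rho\zeta$. Therefore
\begin{equation}
\Pi(B^m)\ge\frac{v_\rho}{2|A|}\ge2e^{-\eps m}. \label{eq:ball}
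\end{equation}

\emph{Step 3: the counts locate the cluster.} Suppose that $z\in A$ satisfies
\begin{equation}
\sup_{y\in W}|h(y)-\varphi(|y-z|)|\le\eps. \label{eq:h}
\end{equation}
We claim that
\begin{equation}
P_{\mathbf x}[\xi_m(Y)\notin U\{D(z),6\eps\}]\le4Je^{-m^2\eta^2}\le1/2.
\label{eq:read}
\end{equation}
Put $t=\eps m$. By (\ref{eq:m}) we may assume that
$t\ge2+L+|\log v_\rho|+\max_j|\log|A_j||$.

Jensen's inequality gives $E(|A_j|^{-1}\int_{A_j}e^G)^p\le e^{p^2L/2}$ for
$p\ge1$. Taking $p=t/L$ shows that $\int_{A_j}e^G\le|A_j|e^t$ except with
probability $e^{-t^2/(2L)}$. Since $h\le D_j(z)+\eps$ on $A_j$, we then have
$\log\Lambda_j\le mD_j(z)+3t$.

For a lower bound, take a ball of radius $\rho$ in $A_j$ that lies within
distance $r$ of a point of $A_j$ nearest to $z$. On this ball
$h\ge D_j(z)-2\eps$. The average of $G$ over the ball is Gaussian with
variance at most $L$, so it exceeds $-t$ except with probability
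$e^{-t^2/(2L)}$. By Jensen's inequality, we then have
$\log\Lambda_j\ge mD_j(z)-4t$. As $D_j(z)\ge0$, the two bounds imply
$|\log(1+\Lambda_j)-mD_j(z)|\le5t$.

Next, let $N$ be Poisson with mean $\lambda$. Markov's inequality for $e^N$
gives $P\{1+N>e^t(1+\lambda)\}\le\exp(-e^t/2)$. The event
$1+N<e^{-t}(1+\lambda)$ requires $\lambda>e^t-1$ and $N\le\lambda/4$. By
Markov's inequality for $e^{-N}$, its probability is at most
$e^{-\lambda/3}\le\exp(-e^t/4)$. Since $e^t\ge t^2$,
\[
P\{|\log(1+N)-\log(1+\lambda)|>t\}\le2e^{-t^2/4}.
\]
Adding these probabilities over $j$, and using $t^2/(4L)\ge m^2\eta^2$, proves
(\ref{eq:read}).

\emph{Step 4: the lower bound.} Given $x\in A$, take a ball
$B\subseteq A\cap B(x,r)$ of radius $2\rho$. On $B^m$ we have
$S\ge m\{\mu(x)-\eps\}$, and (\ref{eq:h}) holds with $z=x$. By (\ref{eq:ball})
and (\ref{eq:read}), the numerator of (\ref{eq:ratio}) for
$U=U\{D(x),6\eps\}$ is at least $e^{m\{\mu(x)-2\eps\}}$. The denominator is at
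most $e^{m\bar\mu}$, which proves (\ref{eq:low}). Taking $x$ to be a maximizer
of $\mu$ shows also that the denominator is at least $e^{m(\bar\mu-2\eps)}$.

\emph{Step 5: the upper bound.} If $V\le4\eta^2$, let $z$ be one of the $x_k$s
with $\|G(z)-\bar G\|\le2\eta$. Then (\ref{eq:h}) holds by the Cauchy--Schwarz
inequality, because $2\eta\sqrt L\le\eps$. Moreover
$m^{-1}\sum_k\|G(x_k)-G(z)\|^2\le8\eta^2$. The fraction of points with
$|x_k-z|>r$ is therefore at most
$4\eta^2/\{\varphi(0)-\varphi(\rho)\}\le\eps/(2L)$. It follows that
$S\le m\{\mu(z)+2\eps\}$.

If $\xi_m(Y)$ belongs to both $U(a,6\eps)$ and $U\{D(z),6\eps\}$, then
$\mu(z)\le\mu^*(a)$. By (\ref{eq:V}) and (\ref{eq:read}), the numerator of
(\ref{eq:ratio}) for $U=U(a,6\eps)$ is thus at most
\[
e^{m\{\mu^*(a)+2\eps\}}+(4J+1)e^{m\bar\mu-m^2\eta^2}.
\]
Dividing by $e^{m(\bar\mu-2\eps)}$ and using (\ref{eq:m}) gives
(\ref{eq:up}). \hfill$\square$

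\medskip
For fixed $\eps$, condition (\ref{eq:m}) holds for all large $m$. By
compactness, $\mu^*(a)$ decreases to $\max\{\mu(x):x\in A,\ D(x)=a\}$ as
$\eps\downarrow0$. Theorem \ref{thm:ldp} follows. \hfill$\square$

\subsection{Proofs of Theorems \ref{thm:plane} and \ref{thm:window}}

Suppose that two parameters give the same law of the counts, and mark the
second one with tildes. The change of variables $x\mapsto Mx$ preserves
volume, so Theorem \ref{thm:ldp} holds for any $M$ if distances are measured
by $|Mx|$. Consequently, for each $x\in A_i$ there is an $\tilde x\in A_i$
with
\begin{equation}
\tilde\varphi\{\tilde\delta_j(\tilde x)\}=\varphi\{\delta_j(x)\}
\ \text{ for all }j,\qquad
\tilde\mu(\tilde x)-\max_{A_i}\tilde\mu\ge\mu(x)-\max_{A_i}\mu .
\label{eq:match}
\end{equation}
For infinitely many cells, apply the theorem to increasing finite subfamilies
and intersect the nested compact sets of solutions $\tilde x$. The same
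statement holds with the parameters interchanged. Taking $j=i$ gives
$\varphi(0)=\tilde\varphi(0)$. Maximizing over $A_i$ gives
\begin{equation}
\tilde\varphi(\tilde\ell_{ij})=\varphi(\ell_{ij}), \label{eq:gaps}
\end{equation}
where $\ell_{ij}$ and $\tilde\ell_{ij}$ are the distances between $A_i$ and
$A_j$ in the two metrics. We write $\psi=\tilde\varphi^{-1}\circ\varphi$ and
$f(s)=\psi(s)-s$, wherever they are defined.

\begin{lemma}\label{lem:period}
Suppose that $M=\tilde M=I$. If $\ell'<\ell$ are gaps, then $f$ is continuous
on $[0,\ell]$, $f(0)=0$, and $f(s+\ell-\ell')=f(s)$ for $0\le s\le\ell'$.
\end{lemma}

\noindent\emph{Proof.} By (\ref{eq:gaps}), $\psi$ is an increasing
homeomorphism of $[0,\ell]$. Let $\ell$ be the distance between $A_j$ and
$A_k$. For $0\le s\le\ell$, a shortest segment between them contains a point
$x\in W$ with $\delta_j(x)=s$ and $\delta_k(x)=\ell-s$. By (\ref{eq:match})
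and the triangle inequality,
\[
\psi(s)+\psi(\ell-s)=\delta_j(\tilde x)+\delta_k(\tilde x)\ge\ell .
\]
The same inequality holds for $\psi^{-1}$. At the point $\psi(s)$ it says that
$\psi^{-1}\{\ell-\psi(s)\}\ge\ell-s$, that is,
$\psi(s)+\psi(\ell-s)\le\ell$. Hence $f(\ell-s)=-f(s)$ on $[0,\ell]$, and
likewise for $\ell'$. Therefore $f(s+\ell-\ell')=-f(\ell'-s)=f(s)$.
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm:plane}.} As $x$ ranges over $\R^d$,
$\delta_j(x)$ ranges over $[0,\infty)$. So by (\ref{eq:match}), $\varphi$ and
$\tilde\varphi$ have the same range, and $\psi$ is an increasing homeomorphism
of $[0,\infty)$.

We first identify $M$. Let $|Mu|=1$, and take cells $A_i\ni0$ and $A_j\ni tu$.
As $t\to\infty$, we have $\ell_{ij}=t+O(1)$ and
$\tilde\ell_{ij}=t|\tilde Mu|+O(1)$. By (\ref{eq:gaps}) and monotonicity,
$\psi(t)/t\to|\tilde Mu|$. The limit cannot depend on $u$, so the two norms
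are proportional. Both matrices are symmetric positive definite with
determinant one, so $M=\tilde M$. After a change of coordinates, $M=I$.

Next we identify $\varphi$. Take two cells $A$ and $A'$ that are strictly
separated by a hyperplane. For a unit vector $u$, put
\[
p(u)=\max_{x\in A'}u^Tx-\max_{x\in A}u^Tx .
\]
This function is continuous and takes both signs. Since $d\ge2$, the unit
sphere is connected, so the range of $p$ contains an interval $(0,p_0)$. Let
$B_t$ be a cell containing $tu$. For $x$ in a bounded set and $y\in B_t$, we
have $|y-x|=u^T(y-x)+O(1/t)$ uniformly. Thus
\[
\dist(A,B_t)-\dist(A',B_t)\longrightarrow p(u),
\]
while both distances tend to infinity. All positive distances between cells
are gaps, because $W=\R^d$. Lemma \ref{lem:period} and continuity now give
$f(s+p)=f(s)$ for all $s\ge0$ and $0<p<p_0$. Hence $f=0$ and
$\varphi=\tilde\varphi$.

Finally we identify $\mu$. In (\ref{eq:match}) we now have
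$\delta_j(\tilde x)=\delta_j(x)$ for all $j$. If $\tilde x\ne x$, some cell
lies strictly on one side of the perpendicular bisector of $x$ and $\tilde x$.
That cell is strictly closer to one of the two points, a contradiction. So
$\tilde x=x$. The inequality in (\ref{eq:match}) and its counterpart show that
$\mu-\tilde\mu$ is constant on each cell. By (\ref{eq:mean}), each constant is
zero. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm:window}.} For part 1 we use the
argument of Fine and Wilf (1965). Let $p=\ell-\ell_1$ and $q=\ell-\ell_2$, so
that $p+q\le\ell$. By Lemma \ref{lem:period}, $f$ has periods $p$ and $q$ on
$[0,\ell]$. It is therefore invariant under the map of $[0,p+q)$ that sends
$s$ to $s+p$ if $s<q$, and to $s-q$ otherwise. By B1 this map is an irrational
rotation, so the orbit of $0$ is dense. Thus $f=0$ on $[0,p+q]$, and by
periodicity on $[0,\ell]$.

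It follows from (\ref{eq:match}) that $\delta_j(\tilde x)=\delta_j(x)$
whenever $\delta_j(x)\le\ell$. By B2, the bisector argument gives
$\tilde x=x$, and then $\mu=\tilde\mu$ as before. Also, $\varphi$ and
$\tilde\varphi$ agree at all the values $\delta_j(x)$. These values fill
$[0,R]$ because $W$ is connected.

In part 2, (\ref{eq:match}) gives $\delta_j(\tilde x)=\delta_j(x)$ for all $j$
directly, and the conclusion follows in the same way. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:stab}}

Since $\Delta$ is bounded, we may assume that $\tau$ is small. For integers
$p\ge1$ we have $E(Y_j^p\mid G)\le(\Lambda_j+p)^p$, and Jensen's inequality
gives $E(\Lambda_j^p)\le e^{pL+p^2L/2}$. So, uniformly over $\Theta$,
\begin{equation}
E(Y_j^p)\le e^{Cp^2},\qquad E\{(Y_j)_p\}=E(\Lambda_j^p)\ge e^{-Lp}.
\label{eq:mom}
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\sum_y(y_i)_m|P_\theta(y)-P_{\tilde\theta}(y)|\le\sqrt\tau\,e^{Cm^2}.
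\]
Hence $|Q_m(U)-\tilde Q_m(U)|\le\sqrt\tau\,e^{C_1m^2}$ for all $U$, where
$C_1$ depends only on $L$. Let $m$ be the largest integer with
$(C_1+2L+4)m^2\le\frac12\log(1/\tau)$. Then
\begin{equation}
\sup_U|Q_m(U)-\tilde Q_m(U)|\le e^{-(2L+4)m}. \label{eq:close}
\end{equation}

Take $\eps=m^{-\alpha/5}$, $r=(\eps/L)^{1/\alpha}$ and $\rho=r/8$. By
(\ref{eq:class}), $\eta^2\ge c\eps^{2+2/\alpha}\ge cm^{-4/5}$, and we may take
$b=\frac14\{\eta^2/(2L)\}^{2/\alpha}$. So for small $\tau$, condition
(\ref{eq:m}) holds and $m\eta^2\ge4L+8$, uniformly over $\Theta$.

Fix $x\in A_i$. Apply (\ref{eq:low}) to $\theta$, then (\ref{eq:close}), and
then (\ref{eq:up}) to $\tilde\theta$ with $a=D(x)$. The right side of
(\ref{eq:low}) is at least $e^{-(2L+2)m}$, so the two error terms add up to at
most half of it. Since $\eps m\ge\log2$, we obtain an $\tilde x\in A_i$ with
\begin{equation}
\max_j|\tilde D_j(\tilde x)-D_j(x)|\le12\eps,\qquad
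\tilde\mu(\tilde x)-\max_{A_i}\tilde\mu\ge\mu(x)-\max_{A_i}\mu-7\eps .
\label{eq:amatch}
\end{equation}
The same holds with the parameters interchanged.

We show that $\tilde x$ is close to $x$, by a stability argument for Cauchy's
equation in the manner of Hyers (1941). Some vertex of $A_i$ is interior to
$W$. Choose coordinates with this vertex as the origin and with $A_i=[0,1]^2$.
Write $x=(\sqrt u,\sqrt v)$ and $\tilde x=(\sqrt{\tilde u},\sqrt{\tilde v})$.
The other three cells at the origin are at distances $\sqrt u$, $\sqrt v$ and
$\sqrt{u+v}$ from $x$.

Put $g(w)=\varphi(\sqrt w)$, $\tilde g(w)=\tilde\varphi(\sqrt w)$ and
$\kappa=24L\eps$. For each $w\in[0,2]$, choose $F(w)\in[0,2]$ with
$|\tilde g\{F(w)\}-g(w)|\le12\eps$. This is possible by (\ref{eq:amatch}) with
$u=v=w/2$. By (\ref{eq:class}), any two such choices differ by at most
$\kappa$. Therefore $\tilde u$, $\tilde v$ and $\tilde u+\tilde v$ are within
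$\kappa$ of $F(u)$, $F(v)$ and $F(u+v)$, respectively. The function
$H(w)=F(w)-w$ thus satisfies
\[
|H(u+v)-H(u)-H(v)|\le3\kappa\quad\text{for }u,v\in[0,1].
\]
The numbers $g(1)$ and $\tilde g(1)$ are the minima over $A_i$ of $D_j$ and
$\tilde D_j$, for a cell $A_j$ that shares a side with $A_i$. They differ by
at most $12\eps$, by (\ref{eq:amatch}) and its counterpart. Hence
$|H(1)|\le\kappa$.

Let $H^*=\sup_{[0,1]}|H|$. Taking $u=1$ shows that $|H|\le H^*+4\kappa$ on
$[0,2]$. Taking $u=v$ then gives $2H^*\le H^*+7\kappa$, so $H^*\le7\kappa$. It
follows that $|\tilde u-u|$ and $|\tilde v-v|$ are at most $8\kappa$, and so
$|\tilde x-x|\le C\sqrt\eps$.

By H\"older continuity, we can now replace $\tilde x$ by $x$ in
(\ref{eq:amatch}) at a cost of $C\eps^{\alpha/2}$. The distances $\delta_j(x)$
fill $[0,(K-1)\sqrt2]$, so $|\varphi-\tilde\varphi|\le C\eps^{\alpha/2}$ on
this interval. Also, $\mu-\tilde\mu$ is within $C\eps^{\alpha/2}$ of a
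constant on each cell. The two values of $E(Y_i)$ are at least $e^{-L}$ and
differ by at most $C\sqrt\tau\le C\eps$. By (\ref{eq:mean}), each of these
constants is at most $C\eps^{\alpha/2}$ in absolute value. Thus
$\Delta(\theta,\tilde\theta)\le Cm^{-\alpha^2/10}$, and the theorem follows
from $m\ge c\sqrt{\log(1/\tau)}$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:rates}}

\emph{Part 1.} Let $J=K^2$ and $|y|=\sum_jy_j$. By the Cauchy--Schwarz
inequality and (\ref{eq:mom}),
\[
\sum_y\sqrt{P_\theta(y)}\le\{E(1+|Y|)^{J+1}\}^{1/2}
\Big\{\sum_y(1+|y|)^{-J-1}\Big\}^{1/2}\le C .
\]
So $E\,\TV(\hat P_n,P_\theta)\le Cn^{-1/2}$. By construction,
$\TV(P_{\hat\theta_n},P_\theta)\le2\TV(\hat P_n,P_\theta)+1/n$. This exceeds
$n^{-1/4}$ with probability at most $Cn^{-1/4}$. Theorem \ref{thm:stab} and
the boundedness of $\Delta$ give the result.

\medskip
For the lower bounds, let $w$ be a smooth function supported in $(0,1)$, with
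$0\le w\le1$ and maximum one. For $N\ge2$ and $\omega\in[-1,1]^N$, define
$\mu_\omega$ by $e^{\mu_\omega}=1+q_\omega$, where
\[
q_\omega(x)=c_0N^{-\alpha}w(x_2)\sum_{l=1}^N\omega_l\,w(Nx_1-l+1).
\]
The function $q_\omega$ is supported in the cell $[0,1]^2$. If $c_0$ is a
small enough constant, all the $\mu_\omega$s are allowed in $\Theta$. If
$\max_l|\omega_l-\omega'_l|=1$, then
$\sup_W|\mu_\omega-\mu_{\omega'}|\ge cN^{-\alpha}$. Suppose that two such
means give laws of the counts within $1/(4n)$ in total variation. Then the
laws of the samples are within $1/4$, and Le Cam's two-point inequality shows
that the maximum risk is at least $cN^{-\alpha}$.

\emph{Part 2.} Choose $\omega$ with $\max_l|\omega_l|=1$ such that $q_\omega$
is orthogonal, as a function of $x_1$, to all polynomials of degree at most
$N-2$. This is possible because it imposes $N-1$ homogeneous linear conditions
on $N$ unknowns. Couple the models with means $0$ and $\mu_\omega$ through the
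same field $G$. Only one $\Lambda_j$ changes, so the total variation distance
between the laws of the counts is at most
\[
E\Big|\int q_\omega e^G\Big|\le
\Big\{e^{\varphi(0)}\iint q_\omega(x)q_\omega(y)
e^{\varphi(|x-y|)}\,dx\,dy\Big\}^{1/2}.
\]
For $\varphi(s)=e^{-s^2}$, the kernel $e^{\varphi(|x-y|)}$ is an entire
function of $x_1$. It is bounded on the complex disc $|x_1|\le2$, uniformly
for $x_2,y_1,y_2\in[0,1]$. Its Taylor polynomial of degree $N-2$ in $x_1$ thus
has error at most $C2^{-N}$ on $[0,1]$, and this polynomial contributes
nothing to the integral. So the distance is at most $C2^{-N/2}$. Taking
$N=\lceil4\log_2n\rceil$ proves the claim.

\emph{Part 3.} We use a counting argument of the kind introduced by Mandache
(2001). Apply (\ref{eq:mom}) with $p=\lceil\sqrt{\log n}\,\rceil$ and Markov's
inequality. This gives an integer $T\le\exp(C\sqrt{\log n})$ such that
$P_\theta(\max_jY_j>T)\le1/(8n)$ for all $\theta\in\Theta$.

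Let $T_1=(T+1)^J$. Round each of the $T_1$ probabilities $P_\theta(y)$,
$y\in\{0,\ldots,T\}^J$, down to a multiple of $1/(8nT_1)$. There are at most
$(8nT_1+1)^{T_1}$ possible results. This number is less than $2^N$ for some
$N\le\exp(C\sqrt{\log n})$. Two distinct vectors $\omega,\omega'\in\{0,1\}^N$
must therefore give the same rounded probabilities, and their laws are within
$1/(4n)$ in total variation. The maximum risk is at least
$cN^{-\alpha}\ge\exp(-C\sqrt{\log n})$. \hfill$\square$

\end{document}
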